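\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Op}{\mathrm{O}_p}
\newcommand{\op}{\mathrm{o}_p}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the limit theory for power law spatial trends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robinson (2012) proved consistency and asymptotic normality of nonlinear
least squares for a sum of power law trends, with unknown exponents and
coefficients, observed on a lattice with weakly dependent errors. A short,
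self-contained proof of these results is given. Each trial exponent is
attached to the nearest true exponent, or to zero if that is nearer. The
error in the regression function is then exactly a linear combination of
powers and their divided differences, whose Gram matrix is well conditioned
over the whole parameter space. One quadratic inequality and a counting
argument deliver all the different rates of convergence at once, in sharp
form. The central limit theorem follows from the normal equations, with no
Hessian to analyse. No condition is needed on the relative growth of the sides
of the lattice.
\end{abstract}

\section{Introduction}\label{sec1}

A polynomial trend becomes much more flexible when its exponents are estimated
along with its coefficients. For a time series this leads to the model
\begin{equation}\label{eq:ts}
y_u=\sum_{j=1}^p\beta_ju^{\theta_j}+x_u,\qquad u=1,\ldots,N,
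\end{equation}
in which the $\theta_j$ exceed $-1/2$ and $x_u$ is a stationary error with
short memory. The terms of (\ref{eq:ts}) are of different orders of magnitude.
The components of the nonlinear least-squares estimate (NLSE) therefore
converge at different rates, and a norming of the sum of squares that suits
the strongest term loses all information on the others. Robinson \cite{Rob12}
overcame this difficulty, for (\ref{eq:ts}) and for its extension to
$d$-dimensional lattices, and obtained a singular normal limit for the NLSE.
He concentrated out the coefficients, inverted block Cauchy matrices, and
controlled the criterion on a sequence of nested shells. He then expanded the
inverse of an asymptotically singular Hessian. The argument uses a generic
consistency theorem, seven propositions and sixteen lemmas.

Other treatments known to us concern a single unknown exponent. Wu \cite{Wu81}
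considered a decaying trend with $p=1$, an example to which Pollard and
Radchenko \cite{PR06} applied empirical process methods. Phillips \cite{Phi07}
found the singular limit for $p=1$. Hualde and Nielsen \cite{HN22} allowed for
fractional errors, Hu, Phillips and Wang \cite{HPW21} for a power of an
integrated regressor, and Lin and Reuvers \cite{LR20} for a power law trend
within a cointegrating regression. For several unknown exponents on a lattice
we know of no proof other than that in \cite{Rob12}.

We give one that needs only an elementary algebraic statement and three
standard lemmas, all proved below. Write $\beta_ju^{\theta_j}$ as
$N^{-1/2}\mu_j(u/N)^{\theta_j}$. The different rates are now carried by the
numbers $\mu_j=N^{1/2+\theta_j}\beta_j$, each of which diverges. We express the
difference between a trial trend and the true one in a basis that does not
involve the $\mu_j$ and is uniformly well conditioned. If the trial trend fits
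the data at least as well as the true one, the coordinates of this difference
are $\Op(1)$, just as in linear regression. Every $\mu_j$ must then be
cancelled by a trial term, and there are only $p$ trial terms to go round. This
pairs the terms off, and the rates can be read from the coordinates. The
relative sizes of the $\mu_j$ play no part.

The ingredients have precedents. Comparison of the criterion at the estimate
with its value at the truth is the usual starting point for least squares (see
Wu \cite{Wu81}, van de Geer \cite{vdG00}). Grouping fitted components by the
nearest true one comes from the theory of finite mixtures. Our coordinates
resemble the terms of the Voronoi loss of Manole and Ho \cite{MH22}, and the
use of linear independence of components and their derivatives goes back to
Chen \cite{Che95}. Divided differences are an established remedy for nearly
coincident exponents in nonharmonic Fourier analysis (see Ullrich \cite{Ull80},
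Avdonin and Ivanov \cite{AI01}). Trends in $u/N$ with fixed coefficients are
mentioned as an easier, different model in Comment~6 of \cite{Rob12}, and the
non-diagonal norming in \cite{LR20} is a linearized form of our rescaling. What
is added here is the combination of these devices into one exact identity,
valid on the whole parameter space.

Section~\ref{sec2} sets out the model and states the three theorems, and
Section~\ref{sec3} comments on them. The algebraic statement is in
Appendix~\ref{appA}. The theorems are proved in Appendix~\ref{appB}, with the
help of the lemmas in Appendix~\ref{appC}.

\section{Estimation of the lattice regression model}\label{sec2}

Observations are made at the points $u=(u_1,\ldots,u_d)'$ of
$\U=\prod_{i=1}^d\{1,\ldots,n_i\}$, so that the sample size is
$N=n_1\cdots n_d$. They satisfy
\begin{equation}\label{eq:model}
y_u=\sum_{i=1}^d\sum_{j=1}^{p_i}\beta_{ij}u_i^{\theta_{ij}}+x_u
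   =\beta'f(u;\theta)+x_u.
\end{equation}
Vectors of length $p=p_1+\cdots+p_d$ are indexed by the pairs $(i,j)$ in
lexicographic order, and $f(u;h)$ has elements $u_i^{h_{ij}}$. Some of the $p_i$
may be zero. Given $\delta>0$ and
$-1/2<\underline{\Delta}_i<\overline{\Delta}_i<\infty$, let $\Theta$ be the
compact set of $h\in\R^p$ such that
\begin{equation}\label{eq:Theta}
h_{i1}\ge\underline{\Delta}_i,\qquad
h_{ij}-h_{i,j-1}\ge\delta\quad(2\le j\le p_i),\qquad
h_{ip_i}\le\overline{\Delta}_i
\end{equation}
whenever $p_i\ge1$. The NLSE $(\hat\beta,\hat\theta)$ is any measurable
minimizer over $\R^p\times\Theta$ of
\[
Q(b,h)=\sum_{u\in\U}\{y_u-b'f(u;h)\}^2.
\]
It may be defined arbitrarily when the minimum is not attained. The first three
assumptions are those of \cite{Rob12}.

\begin{assumption}\label{a1}
The true exponent vector $\theta$ belongs to $\Theta$.
\end{assumption}

\begin{assumption}\label{a2}
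No $\beta_{ij}$ is zero, and at most one $\theta_{ij}$ is zero.
\end{assumption}

\begin{assumption}\label{a3}
The field $x_u$, $u\in\Z^d$, has mean zero, and $\gamma_v=E(x_ux_{u+v})$ does
not depend on $u$ and satisfies $\sum_{v\in\Z^d}|\gamma_v|<\infty$.
\end{assumption}

The fourth assumption of \cite{Rob12} is that $n_i\sim C_iN^{\nu_i}$ for
positive constants $C_i,\nu_i$. We need only the following consequence of it.

\begin{assumption}\label{a4}
$\min_in_i\to\infty$ as $N\to\infty$.
\end{assumption}

Define the rates $r_{ij}=N^{1/2}n_i^{\theta_{ij}}$. Since
$r_{ij}\ge n_i^{1/2+\theta_{ij}}$ and $\theta_{ij}>-1/2$, we have
\begin{equation}\label{eq:rates}
r_{ij}\to\infty,\qquad(\log n_i)^2/r_{ij}\to0.
\end{equation}

\begin{theorem}\label{th1}
Under Assumptions \ref{a1}--\ref{a4}, $Q$ attains its minimum with probability
tending to one, and for all $(i,j)$,
\[
\hat\theta_{ij}-\theta_{ij}=\Op(r_{ij}^{-1}).
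\]
\end{theorem}

\begin{theorem}\label{th2}
Under Assumptions \ref{a1}--\ref{a4}, for all $(i,j)$,
\[
\hat\beta_{ij}-\beta_{ij}
=-\beta_{ij}(\hat\theta_{ij}-\theta_{ij})\log n_i+\Op(r_{ij}^{-1})
=\Op(r_{ij}^{-1}\log n_i).
\]
\end{theorem}

When $n_i\sim C_iN^{\nu_i}$, $r_{ij}$ has exact order
$N^{1/2+\nu_i\theta_{ij}}$. These results thus imply Theorems 1 and~2 of
\cite{Rob12}, whose bounds carry an extra factor $N^\chi$ with $\chi>0$
arbitrary. The central limit theorem uses the same error condition as in
\cite{Rob12}.

\begin{assumption}\label{a5}
$x_u=\sum_{v\in\Z^d}\xi_v\varepsilon_{u-v}$, where $\sum_v|\xi_v|<\infty$ and
$\sum_v\xi_v\ne0$. The $\varepsilon_u$, $u\in\Z^d$, are independent, with mean
zero, variance one and uniformly integrable squares.
\end{assumption}

Assumption~\ref{a3} then holds, with
$\sum_v|\gamma_v|\le(\sum_v|\xi_v|)^2$. Put $\sigma^2=(\sum_v\xi_v)^2$, which
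is written $2\pi F(0)$ in \cite{Rob12}. Let $D$, $L$ and $\beta_\Delta$ be the
$p\times p$ diagonal matrices whose diagonal elements in position $(i,j)$ are
$r_{ij}$, $\log n_i$ and $\beta_{ij}$, and let $B=(\beta_\Delta^{-1},-I_p)$. The
positive definite matrix $\Upsilon$ is that of \cite{Rob12}; its definition is
given in Appendix~\ref{appB}.

\begin{theorem}\label{th3}
Under Assumptions \ref{a1}, \ref{a2}, \ref{a4} and \ref{a5}, with $\theta$ in
the interior of $\Theta$,
\[
\begin{pmatrix}D(\hat\theta-\theta)\\ DL^{-1}(\hat\beta-\beta)\end{pmatrix}
\to_d\mathfrak N_{2p}(0,\sigma^2B'\Upsilon^{-1}B).
\]
\end{theorem}

This is Theorem~3 of \cite{Rob12}. The statement there leaves two conditions
implicit. Growth of the $n_i$ enters its proof through Theorem~1, and the
requirement that $\theta$ be interior is made in the introduction of that
paper. Comment~1 below shows that the latter cannot be dropped.

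\section{Final comments}\label{sec3}

\begin{enumerate}
\item The conclusion of Theorem~\ref{th3} is false at every boundary point of
$\Theta$. At such a point one of the inequalities (\ref{eq:Theta}) is an
equality. If $\theta_{i1}=\underline{\Delta}_i$ or
$\theta_{ip_i}=\overline{\Delta}_i$, the corresponding estimation error is
one-sided. If $\theta_{ij}-\theta_{i,j-1}=\delta$, then by Theorem~\ref{th1},
with probability tending to one,
\[
r_{i,j-1}(\hat\theta_{i,j-1}-\theta_{i,j-1})
\le n_i^{-\delta}r_{ij}(\hat\theta_{ij}-\theta_{ij})=\op(1).
\]
Neither case allows a centred normal limit with positive variance.

\item The singularity in Theorem~\ref{th3} comes only from the
parameterization. By (\ref{eq:zlimit}) below, the estimates of the
$\theta_{ij}$ and of the end-of-sample levels $\beta_{ij}n_i^{\theta_{ij}}$ have
a non-singular joint limit, the latter at rate $N^{1/2}$. On returning to
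$\beta_{ij}$, the error in the exponent is magnified by $\log n_i$ and
dominates, as Theorem~\ref{th2} shows.

\item When $d\ge2$, trial exponents in different dimensions can approach zero
together, making their regressors collinear. This is the reason for including
zero in the sets $A_i$ of Appendix~\ref{appA}. Models with and without an
intercept are then covered by the same argument.
\end{enumerate}

\appendix

\section{Matching theorem}\label{appA}

This appendix involves neither probability nor sample size. For $t\in(0,1]$ and
real $g,g_0$, define the divided difference
\begin{equation}\label{eq:psi}
\psi(t;g,g_0)=\int_0^1t^{g_0+\lambda(g-g_0)}\log t\dd\lambda=
\begin{cases}(t^g-t^{g_0})/(g-g_0),&g\ne g_0,\\ t^{g}\log t,&g=g_0.\end{cases}
\end{equation}
It is jointly continuous, and in both cases
\begin{equation}\label{eq:id}
t^g=t^{g_0}+(g-g_0)\psi(t;g,g_0).
\end{equation}
Put $A_i=\{0,\theta_{i1},\ldots,\theta_{ip_i}\}$ and
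\[
\cH=\{(h,a)\in\Theta\times\R^p:\ a_{ij}\text{ is a point of $A_i$ nearest to
$h_{ij}$, for all }(i,j)\}.
\]
In the event of a tie both choices are admitted, so $\cH$ is closed, and hence
compact. Every $h\in\Theta$ occurs in some pair $(h,a)\in\cH$.

Under Assumptions \ref{a1} and \ref{a2}, the $p$ functions $s_i^{\theta_{ij}}$
of $s\in(0,1]^d$ are distinct. Let $w(s;h,a)$ be the column vector that lists
these $p$ functions, then the constant $1$ if it is not already among them, and
then the $p$ functions $\psi(s_i;h_{ij},a_{ij})$. Write $\|\cdot\|$ for the
Euclidean norm.

\begin{theoremA}
Let Assumptions \ref{a1} and \ref{a2} hold, and let $(h,a)\in\cH$.
\begin{enumerate}
\item[\textup{(i)}] The elements of $w(\cdot\,;h,a)$ are linearly independent
on $(0,1]^d$.
\item[\textup{(ii)}] For any $c,\mu\in\R^p$ there is a vector $z$ such that
\begin{equation}\label{eq:rep}
c'f(s;h)-\mu'f(s;\theta)=z'w(s;h,a),\qquad s\in(0,1]^d.
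\end{equation}
If $\|z\|<\min_{i,j}|\mu_{ij}|$, then for all $(i,j)$,
\begin{equation}\label{eq:match}
|c_{ij}-\mu_{ij}|\le\|z\|,\qquad|c_{ij}(h_{ij}-\theta_{ij})|\le\|z\|.
\end{equation}
\end{enumerate}
\end{theoremA}

\begin{proof}
(i) The functions $t^g$ and $t^g\log t$, $g\in\R$, have distinct orders of
magnitude as $t\downarrow0$, and so are linearly independent. Varying one
coordinate at a time, we see that the same is true of the family
\[
1,\qquad s_i^g\quad(g\ne0),\qquad s_i^g\log s_i\quad(g\in\R),
\qquad i=1,\ldots,d.
\]
Expand the elements of $w$ in this family. If $h_{ij}\notin A_i$, then
$h_{ij}\ne0$ and $\psi(s_i;h_{ij},a_{ij})$ contains $s_i^{h_{ij}}$ with a
non-zero coefficient. If $h_{ij}\in A_i$, then $a_{ij}=h_{ij}$ and it equals
$s_i^{h_{ij}}\log s_i$. In either case the member of the family just named
occurs in no other element of $w$, because $h_{i1},\ldots,h_{ip_i}$ are
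distinct. In a vanishing linear combination, therefore, every $\psi$ has
coefficient zero. The remaining elements of $w$ are distinct members of the
family, so their coefficients vanish too.

(ii) By (\ref{eq:id}), the left side of (\ref{eq:rep}) is
\begin{equation}\label{eq:expand}
\sum_{k,l}c_{kl}s_k^{a_{kl}}-\sum_{i,j}\mu_{ij}s_i^{\theta_{ij}}
+\sum_{i,j}c_{ij}(h_{ij}-a_{ij})\psi(s_i;h_{ij},a_{ij}),
\end{equation}
and collecting terms gives $z$. Suppose that $\|z\|<\min|\mu_{ij}|$. Each
function $s_i^{\theta_{ij}}$ must then occur among the $s_k^{a_{kl}}$, for
otherwise $-\mu_{ij}$ would be an element of $z$. There are $p$ distinct
functions and $p$ places $(k,l)$, so each occurs exactly once.

If $\theta_{ij}\ne0$, the function $s_i^{\theta_{ij}}$ can occur only with
$k=i$. Such occurrences fill all the places of every dimension that has no zero
exponent. The intercept, if there is one, must therefore occur in its own
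dimension as well. Thus $(a_{i1},\ldots,a_{ip_i})$ is a permutation of
$(\theta_{i1},\ldots,\theta_{ip_i})$ for each $i$. Passing to nearest points on
the real line preserves order, so $h_{i1}<\cdots<h_{ip_i}$ implies
$a_{i1}\le\cdots\le a_{ip_i}$. Hence $a=\theta$, and (\ref{eq:expand}) shows
that $c_{ij}-\mu_{ij}$ and $c_{ij}(h_{ij}-\theta_{ij})$ are elements of $z$.
\end{proof}

\section{Definitions and proofs of theorems}\label{appB}

Write $u/n=(u_1/n_1,\ldots,u_d/n_d)'$, and let $K$ denote a generic constant
that does not depend on $N$. Fix a compact interval $J\subset(-1/2,\infty)$
containing $0$ and all the $[\underline{\Delta}_i,\overline{\Delta}_i]$. Choose
$\kappa$ with $-\min J<\kappa<1/2$, and put
$\rho(s)=(s_1\cdots s_d)^{-\kappa}$. The function $\rho$ is square integrable
on $(0,1]^d$ and decreasing in each coordinate, and
\begin{equation}\label{eq:env}
|s_i^g(\log s_i)^k|\le K\rho(s),\qquad s\in(0,1]^d,\quad g\in J,\quad k=0,1,2,3.
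\end{equation}
By (\ref{eq:psi}), the same bound holds for $\psi(s_i;g,g_0)$ when
$g,g_0\in J$. Define
\[
Z_i(g)=N^{-1/2}\sum_{u\in\U}(u_i/n_i)^gx_u,
\]
and denote its $k$th derivative in $g$ by $Z_i^{(k)}(g)$.

For $h,a\in\Theta$, let $q(s;h,a)$ be the $2p\times1$ vector that lists the
$s_i^{a_{ij}}$ and then the $\psi(s_i;h_{ij},a_{ij})$. In particular,
$q(s;h,h)$ lists the $s_i^{h_{ij}}$ and then the $s_i^{h_{ij}}\log s_i$. Both
$w$ and $q$ are continuous and bounded in norm by $K\rho(s)$, as the lemmas of
Appendix~\ref{appC} require. Define
\[
G=\int_{(0,1]^d}q(s;\theta,\theta)q(s;\theta,\theta)'\dd s
 =\begin{pmatrix}\Phi&-\Phi_+\\-\Phi_+'&\Phi_{++}\end{pmatrix},\qquad
\Upsilon=\Phi_{++}-\Phi_+'\Phi^{-1}\Phi_+.
\]
Since $q(s;\theta,\theta)$ is a subvector of $w(s;\theta,\theta)$, Theorem~A(i)
shows that $G$ is positive definite. Hence so is $\Upsilon$, and
$\Upsilon^{-1}$ is the lower right $p\times p$ block of $G^{-1}$. On
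integrating, the elements of $\Phi$, $\Phi_+$, $\Phi_{++}$ in row $(i,j)$ and
column $(k,l)$ are found to be, respectively,
\begin{gather*}
\frac1{1+\theta_{ij}+\theta_{il}},\quad
\frac1{(1+\theta_{ij}+\theta_{il})^2},\quad
\frac2{(1+\theta_{ij}+\theta_{il})^3},\qquad i=k,\\
\frac1{(1+\theta_{ij})(1+\theta_{kl})},\quad
\frac1{(1+\theta_{ij})(1+\theta_{kl})^2},\quad
\frac1{(1+\theta_{ij})^2(1+\theta_{kl})^2},\qquad i\ne k,
\end{gather*}
in agreement with the definitions in \cite{Rob12}.

\begin{proof}[Proof of Theorem \ref{th1}]
For $(h,a)\in\cH$ put
\[
M(h,a)=\frac1N\sum_{u\in\U}w(u/n;h,a)w(u/n;h,a)',\qquad
m(h,a)=N^{-1/2}\sum_{u\in\U}w(u/n;h,a)x_u.
\]
By Lemma~\ref{le1}, $M$ converges uniformly on $\cH$ to the continuous matrix
function $\int ww'\dd s$, which is positive definite at every point by
Theorem~A(i). As $\cH$ is compact, there is an $\eta>0$ such that, for all
large $N$, the smallest eigenvalue of $M$ is at least $\eta$ throughout $\cH$.
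Each element of $m$ is either a value of some $Z_i$ on $J$ or, by
(\ref{eq:psi}), an average of values of some $Z_i^{(1)}$ on $J$. Thus by
Lemma~\ref{le2},
\[
R=2\eta^{-1}\sup_{\cH}\|m(h,a)\|=\Op(1).
\]

Let $S=\{(b,h)\in\R^p\times\Theta:Q(b,h)\le Q(\beta,\theta)\}$. Given
$(b,h)\in S$, choose $a$ with $(h,a)\in\cH$, and put
\begin{equation}\label{eq:c}
c_{ij}=N^{1/2}n_i^{h_{ij}}b_{ij},\qquad\mu_{ij}=r_{ij}\beta_{ij}.
\end{equation}
With $z$ as in (\ref{eq:rep}), we have
$b'f(u;h)-\beta'f(u;\theta)=N^{-1/2}z'w(u/n;h,a)$. Therefore, for large $N$,
\[
0\ge Q(b,h)-Q(\beta,\theta)=z'M(h,a)z-2z'm(h,a)\ge\eta\|z\|(\|z\|-R),
\]
so that $\|z\|\le R$. By Assumption~\ref{a2} and (\ref{eq:rates}), the event
$\{2R<\min|\mu_{ij}|\}$ has probability tending to one. On this event
(\ref{eq:match}) applies, and gives, for all $(b,h)\in S$ and all $(i,j)$,
\begin{equation}\label{eq:key}
|c_{ij}-\mu_{ij}|\le R,\qquad|c_{ij}|\ge|\mu_{ij}|/2,\qquad
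|h_{ij}-\theta_{ij}|\le2R/|\mu_{ij}|.
\end{equation}
In particular the non-empty closed set $S$ is bounded, so $Q$ attains its
minimum. Every minimizer lies in $S$, and the last inequality in (\ref{eq:key})
is the required rate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\hat c$ correspond to $(\hat\beta,\hat\theta)$ under (\ref{eq:c}). By
(\ref{eq:key}), $\hat c_{ij}/\mu_{ij}=1+\Op(r_{ij}^{-1})$. By
Theorem~\ref{th1} and (\ref{eq:rates}), $(\hat\theta_{ij}-\theta_{ij})\log n_i$
is $\op(1)$ and its square is $\op(r_{ij}^{-1})$. Hence
\[
\frac{\hat\beta_{ij}}{\beta_{ij}}
=\frac{\hat c_{ij}}{\mu_{ij}}\exp\{-(\hat\theta_{ij}-\theta_{ij})\log n_i\}
=1-(\hat\theta_{ij}-\theta_{ij})\log n_i+\Op(r_{ij}^{-1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $\hat z=(\hat z_1',\hat z_2')'$, where $\hat z_1=\hat c-\mu$ and $\hat z_2$
has elements $\hat c_{ij}(\hat\theta_{ij}-\theta_{ij})$. By (\ref{eq:id}), the
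residuals are exactly
\[
y_u-\hat\beta'f(u;\hat\theta)=x_u-N^{-1/2}q(u/n;\hat\theta,\theta)'\hat z.
\]
With probability tending to one, $(\hat c,\hat\theta)$ minimizes
$\sum_u\{y_u-N^{-1/2}c'f(u/n;h)\}^2$ over $\R^p\times\Theta$, $\hat\theta$ is
interior to $\Theta$, and no $\hat c_{ij}$ is zero. Differentiate in $c_{ij}$
and in $h_{ij}$, and cancel the factor $\hat c_{ij}$ from the latter
derivative. This shows that the residuals are orthogonal to the elements of
$q(u/n;\hat\theta,\hat\theta)$, that is,
\begin{equation}\label{eq:normal}
\biggl\{\frac1N\sum_{u\in\U}q(u/n;\hat\theta,\hat\theta)
q(u/n;\hat\theta,\theta)'\biggr\}\hat z
=N^{-1/2}\sum_{u\in\U}q(u/n;\hat\theta,\hat\theta)x_u.
\end{equation}
Since $\hat\theta\to_p\theta$, the matrix in braces converges in probability to
$G$, by Lemma~\ref{le1}. The right side has elements
$Z_i^{(k)}(\hat\theta_{ij})$, $k=0,1$, and by Lemma~\ref{le2},
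\[
|Z_i^{(k)}(\hat\theta_{ij})-Z_i^{(k)}(\theta_{ij})|
\le|\hat\theta_{ij}-\theta_{ij}|\sup_J|Z_i^{(k+1)}|=\op(1).
\]
By Lemma~\ref{le3}, applied to $q(\cdot\,;\theta,\theta)$, the right side of
(\ref{eq:normal}) thus converges in distribution to
$\mathfrak N_{2p}(0,\sigma^2G)$. It follows that
\begin{equation}\label{eq:zlimit}
\hat z\to_d\mathfrak N_{2p}(0,\sigma^2G^{-1}),\qquad
\hat z_2\to_d\mathfrak N_p(0,\sigma^2\Upsilon^{-1}).
\end{equation}
Because $\hat c_{ij}/\mu_{ij}\to_p1$, we have
$D(\hat\theta-\theta)=\beta_\Delta^{-1}\hat z_2+\op(1)$. Theorem~\ref{th2} and
$\log n_i\to\infty$ then give $DL^{-1}(\hat\beta-\beta)=-\hat z_2+\op(1)$. The
vector in the theorem is therefore $B'\hat z_2+\op(1)$, and (\ref{eq:zlimit})
completes the proof.
\end{proof}

\section{Technical lemmas}\label{appC}

The three lemmas are of a standard kind. In particular, the reduction of a
linear process to its innovations in Lemma~\ref{le3} is classical (cf.\
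Phillips and Solo \cite{PS92}).

For $s\in(0,1]^d$, let $s^*$ have coordinates $\lceil n_is_i\rceil/n_i$. For
any function $\varphi$,
\[
\frac1N\sum_{u\in\U}\varphi(u/n)=\int_{(0,1]^d}\varphi(s^*)\dd s.
\]
Also $s_i\le s_i^*\le1$, so that $\rho(s^*)\le\rho(s)$, and $s^*\to s$ under
Assumption~\ref{a4}.

\begin{lemma}\label{le1}
Let $T$ be a compact subset of a Euclidean space, and let
$\varphi_1,\varphi_2$ be continuous vector functions on $(0,1]^d\times T$,
bounded in norm by $K\rho(s)$. Under Assumption~\ref{a4},
\[
\frac1N\sum_{u\in\U}\varphi_1(u/n;\tau)\varphi_2(u/n;\tau)'
\to\int_{(0,1]^d}\varphi_1(s;\tau)\varphi_2(s;\tau)'\dd s
\]
uniformly in $\tau\in T$, and the limit is continuous in $\tau$.
\end{lemma}

\begin{proof}
Put $\varphi=\varphi_1\varphi_2'$. For each $s$,
$\sup_\tau\|\varphi(s^*;\tau)-\varphi(s;\tau)\|\to0$, by uniform continuity on
$\prod_i[s_i,1]\times T$. This supremum and $\|\varphi(s;\tau)\|$ are both at
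most $K\rho(s)^2$, so both assertions follow by dominated convergence.
\end{proof}

\begin{lemma}\label{le2}
Under Assumption~\ref{a3}, $E\sup_J|Z_i^{(k)}|\le K$ for $k=0,1,2$ and all $i$.
\end{lemma}

\begin{proof}
For any weights $\omega_u$, the Cauchy--Schwarz inequality gives
$E(\sum_u\omega_ux_u)^2\le\sum_v|\gamma_v|\sum_u\omega_u^2$. By (\ref{eq:env}),
for $g\in J$ and $k\le3$,
\[
E\{Z_i^{(k)}(g)^2\}\le K\int\rho(s^*)^2\dd s\le K\int\rho(s)^2\dd s<\infty.
\]
Now take expectations in
$\sup_J|Z_i^{(k)}|\le|Z_i^{(k)}(0)|+\int_J|Z_i^{(k+1)}(g)|\dd g$.
\end{proof}

\begin{lemma}\label{le3}
Let $\varphi$ be a continuous vector function on $(0,1]^d$ with
$\|\varphi\|\le K\rho$. Under Assumptions \ref{a4} and~\ref{a5},
$N^{-1/2}\sum_{u\in\U}\varphi(u/n)x_u$ converges in distribution to a centred
normal vector with covariance matrix $\sigma^2\int\varphi\varphi'\dd s$.
\end{lemma}

\begin{proof}
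By the Cram\'er--Wold device we may take $\varphi$ to be scalar. Put
$\varphi_N(s)=\varphi(s^*)$, and extend $\varphi$ and $\varphi_N$ by zero to
$\R^d$. By dominated convergence $\|\varphi_N-\varphi\|_2\to0$, the norm being
that of $L^2(\R^d)$. Put $\omega_u=N^{-1/2}\varphi(u/n)$ for $u\in\Z^d$, so that
$\omega_u=0$ off $\U$. Then
\[
\sum_u\omega_ux_u=\Bigl(\sum_v\xi_v\Bigr)\sum_u\omega_u\varepsilon_u
+\sum_v\xi_v\sum_u(\omega_{u+v}-\omega_u)\varepsilon_u.
\]
The last term has standard deviation at most $\sum_v|\xi_v|e_v$, where
\begin{align*}
e_v=\Bigl\{\sum_u(\omega_{u+v}-\omega_u)^2\Bigr\}^{1/2}
&=\|\varphi_N(\cdot+v/n)-\varphi_N\|_2\\
&\le2\|\varphi_N-\varphi\|_2+\|\varphi(\cdot+v/n)-\varphi\|_2.
\end{align*}
The $e_v$ are uniformly bounded, and each tends to zero by continuity of
translation in $L^2$. Since $\sum_v|\xi_v|<\infty$, that term is $\op(1)$.

Finally, $\sum_u\omega_u^2=\|\varphi_N\|_2^2\to\|\varphi\|_2^2$, and
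$\max_u|\omega_u|\le KN^{\kappa-1/2}$ because $\rho(u/n)\le N^\kappa$ on $\U$.
For any $\zeta>0$, uniform integrability therefore gives
\[
\sum_u\omega_u^2E\{\varepsilon_u^21(|\omega_u\varepsilon_u|>\zeta)\}
\le K\sup_uE\{\varepsilon_u^21(|\varepsilon_u|>\zeta N^{1/2-\kappa}/K)\}\to0.
\]
By Lindeberg's theorem,
$\sum_u\omega_u\varepsilon_u\to_d\mathfrak N_1(0,\|\varphi\|_2^2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AI01}
Avdonin, S.A. and Ivanov, S.A. (2001). Exponential Riesz bases of subspaces and
divided differences. arXiv:math/0103160.

\bibitem{Che95}
Chen, J. (1995). Optimal rate of convergence for finite mixture models.
\emph{Ann. Statist.} \textbf{23} 221--233.

\bibitem{HPW21}
Hu, Z., Phillips, P.C.B. and Wang, Q. (2021). Nonlinear cointegrating power
function regression with endogeneity. \emph{Econometric Theory} \textbf{37}
1173--1213.

\bibitem{HN22}
Hualde, J. and Nielsen, M.\O. (2022). Truncated sum-of-squares estimation of
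fractional time series models with generalized power law trend.
\emph{Electron. J. Stat.} \textbf{16} 2884--2946.

\bibitem{LR20}
Lin, Y. and Reuvers, H. (2020). Cointegrating polynomial regressions with power
law trends: Environmental Kuznets curve or omitted time effects?
arXiv:2009.02262.

\bibitem{MH22}
Manole, T. and Ho, N. (2022). Refined convergence rates for maximum likelihood
estimation under finite mixture models. arXiv:2202.08786.

\bibitem{Phi07}
Phillips, P.C.B. (2007). Regression with slowly varying regressors and nonlinear
trends. \emph{Econometric Theory} \textbf{23} 557--614.

\bibitem{PS92}
Phillips, P.C.B. and Solo, V. (1992). Asymptotics for linear processes.
\emph{Ann. Statist.} \textbf{20} 971--1001.

\bibitem{PR06}
Pollard, D. and Radchenko, P. (2006). Nonlinear least-squares estimation.
\emph{J. Multivariate Anal.} \textbf{97} 548--562.

\bibitem{Rob12}
Robinson, P.M. (2012). Inference on power law spatial trends.
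\emph{Bernoulli} \textbf{18} 644--677.

\bibitem{Ull80}
Ullrich, D. (1980). Divided differences and systems of nonharmonic Fourier
series. \emph{Proc. Amer. Math. Soc.} \textbf{80} 47--57.

\bibitem{vdG00}
van de Geer, S.A. (2000). \emph{Empirical Processes in M-Estimation}.
Cambridge: Cambridge Univ. Press.

\bibitem{Wu81}
Wu, C.-F. (1981). Asymptotic theory of nonlinear least squares estimation.
\emph{Ann. Statist.} \textbf{9} 501--513.

\end{thebibliography}
\end{document}
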